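\documentclass{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{crl}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\def\Z{{\mathbb Z}}
\def\N{{\mathfrak N}}

\title{On Free Knots and Links with Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Statement of the Problem}

This paper asks when a diagram of a free knot or link can be recovered from its equivalence class. Manturov's parity bracket \cite{Ma} recovers irreducibly odd diagrams, which admit no third Reidemeister move. We construct a bracket whose values are diagrams taken {\em up to the third move}, and use it to classify link diagrams without even vertices, however many triangles they contain. For knots we prove the corresponding statement for almost all chord diagrams, and we find the asymptotic number of free knots with $n$ crossings.

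A {\em diagram} is a finite $4$-valent graph, possibly with free loops (circles without vertices), in which the half-edges at each vertex form two {\em opposite} pairs. Isomorphic diagrams are identified, and $|D|$ is the number of vertices. Going straight through every vertex splits $D$ into {\em components}. Each component is recorded by a cyclic word in the vertices, and the letters of these words are called {\em points}. Thus a vertex consists of two points, and a one-component diagram is a chord diagram. A {\em tangle} is a fragment of a diagram with numbered loose ends, its {\em legs}. To {\em smooth} a vertex is to delete it and join its half-edges in non-opposite pairs, which can be done in two ways.

A {\em monogon}, {\em bigon} or {\em triangle} is a cycle with one, two or three vertices whose two half-edges at each vertex are not opposite. These three kinds of cycles are called {\em polygons}. The moves $\Omega_1$ and $\Omega_2$ erase from the words the vertices of a monogon and of a bigon. To describe $\Omega_3$, number the legs of a triangle modulo $6$ so that its vertices carry the legs $\{1,2\},\{3,4\},\{5,6\}$, and the legs $i,i+3$ lie on one strand. Call this tangle $T$. The move $\Omega_3$ replaces $T$ by the tangle $T'$ obtained by adding $3$ to all numbers. In the words it transposes the two points on each side of the triangle. A {\em free link} is a class of diagrams under the equivalence $\sim$ generated by these moves. It is a {\em free knot} if it has one component. Note that erasing corresponding components of equivalent diagrams gives equivalent diagrams.

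The {\em $\Omega_3$-class} of $G$ is the finite set of diagrams reachable from $G$ by third moves. We call $G$ {\em reduced} if no diagram in this class has a monogon or a bigon. We call $G$ {\em rigid} if every $D\sim G$ with $|D|\le|G|$ lies in this class. So a rigid diagram is minimal, and it is the only minimal diagram up to third moves. Every diagram can be brought to a reduced one without adding vertices. Hence the recognition problem would be solved by a positive answer to the following question.

{\em Is every reduced diagram rigid?}

For flat virtual knots the answer is positive \cite{Ca}, by curve shortening on surfaces \cite{HS}. For flat virtual links it is negative \cite{Gi,Fr}. Free braids are understood through Coxeter groups \cite{MaC}. For free knots and links there are partial answers. Besides irreducibly odd knots \cite{Ma}, the parity bracket applies to two-component links without self-crossings \cite{MaL}, and through them to further families of knots \cite{BHL}. Kim and Manturov \cite{KiM} gave group-valued invariants of links without self-crossings. Kauffman and Manturov \cite{KM1,KM2} carried Kuperberg's rank two spiders over to free knots and used them to study minimality and uniqueness. Their $sl(3)$ bracket proves minimality for girth at least five, and more generally when triangles and quadrilaterals with certain orientations are absent. Like the parity criterion, this criterion forbids all triangles whose sides are not cyclically oriented, and a positive proportion of chord diagrams have such triangles.

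Call a vertex {\em mixed} if its points lie on different components. A non-mixed vertex is {\em odd} if its points are separated by an odd number of points and every component of the diagram has an even number of points. All other non-mixed vertices are {\em even}. For knots this is the parity of \cite{Ma}. We prove the following.

\begin{itemize}
\item Every reduced diagram without even vertices is rigid, for any number of components (Theorem \ref{main} and Corollary \ref{links}). This covers all diagrams without self-crossings.
\item Almost every chord diagram becomes rigid once its monogons and bigons are removed (Theorem \ref{knots}). The number of free knots with crossing number $n$ is asymptotic to $e^{-8/3}(2n-1)!!/(4n)$ (Corollary \ref{count}).
\end{itemize}

We do not settle the question for all knot diagrams. For links the answer is negative as soon as one even vertex is allowed, so the hypothesis of the first result cannot be dropped. The example is modelled on those for flat links \cite{Gi,Fr}.

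\begin{ex}\label{exch}
Let $D_1$ and $D_2$ have first components $(p\,a\,b\,c\,a')$ and $(p\,b\,c\,a\,a')$, respectively, and the same five further components
$$(w\,b\,w\,c),\quad (a),\quad (a'),\quad (p\,q),\quad (q).$$
Draw $(a)$ and $(wbwc)$ as disjoint curves going once and twice around an annulus, with $abc$ on a radial arc. Pushing one curve across the other shows that $D_1\sim D_2$.

The number of common vertices of two given components is invariant modulo $2$. This forces four vertices in any equivalent diagram, corresponding to $a,a',p,q$. Next, count the self-crossings of the second component that cut it into two halves, each meeting the first component an odd number of times. Modulo $2$ this count is invariant: the vertex of a monogon is not counted, the vertices of a bigon are counted together or not at all, and otherwise a move changes the number of intersections on a half by an even number. The count equals $1$, which forces three more vertices. So both diagrams are minimal, and hence reduced.

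All their triangles have the vertices $b,c,w$, and a third move gives back an isomorphic diagram. Finally $D_1\ne D_2$, since only in $D_2$ are two vertices of one-point components adjacent. Thus $D_1$ is not rigid. Its only even vertex is $w$.
\end{ex}

{\bf Our main idea is to give each vertex a weight and to set monogons and bigons equal to zero instead of removing them. Only the third move then remains as a relation, and a reduced diagram is non-zero by definition.}

\section{The Main Theorem}

Let $D$ have $m$ numbered components, and put $\Lambda=\Z_2[x_1,\dots,x_m,y]$. Set $\gamma=y$ if every component has an even number of points, and $\gamma=0$ otherwise. The moves do not change $\gamma$. A {\em labelling} of $D$ marks the points of the $i$-th component alternately by $x_i$ and $x_i+\gamma$. The {\em weight} $u_v$ of a vertex $v$ is $\gamma$ plus the sum of the labels of its two points. Then $u_v=0$ exactly when $v$ is even.

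Call a diagram {\em degenerate} if it has a monogon, a bigon, or a free loop together with some other component. Let $\N$ be the free $\Lambda$-module on the $\Omega_3$-classes that contain no degenerate diagram. A diagram from any other class is regarded as $0\in\N$.

A {\em state} $s$ of $D$ either keeps each vertex or smooths it in one of the two ways. Denote the resulting diagram by $D_s$, and put
\begin{equation}\label{sum}
\langle D\rangle=\sum_s\Bigl(\prod_{v\text{ kept by }s}u_v\Bigr)D_s\ \in\N .
\end{equation}
As in \cite{Ma}, an even vertex is always smoothed. The weights are suggested by the solution $1+u\tau$ of the Yang--Baxter equation in the nil-Coxeter algebra \cite{FS}, which also underlies Billey's subword formula \cite{Bi}. The version with two smoothings is a degenerate form of the $O(N)$ solution of \cite{ZZ}.

\begin{thm}\label{main}
If $D\sim D'$, then for every labelling of $D$ there is a labelling of $D'$ such that $\langle D\rangle=\langle D'\rangle$ in $\N$.
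\end{thm}

Two labellings differ by a renumbering of components and substitutions $x_i\mapsto x_i+\gamma$. Up to these, $\langle D\rangle$ is therefore an invariant of free links.

\begin{crl}\label{links}
Let $G$ be a reduced diagram without even vertices. Then $G$ is rigid. If $G$ has no free loops, then every $D\sim G$ has a state lying in the $\Omega_3$-class of $G$. Equivalence of diagrams without even vertices is decidable.
\end{crl}

An irreducibly odd knot diagram has no polygons and so forms an $\Omega_3$-class by itself. The minimality statement of \cite{Ma} is thus the one-component case.

\begin{proof}[Proof of the Corollary]
Suppose first that $G$ has no free loops. Its class is then a basis element of $\N$. Only one state of $G$ has $|G|$ vertices, so this element occurs in $\langle G\rangle$ with coefficient $\prod_v u_v\neq0$. By Theorem \ref{main}, some state of any $D\sim G$ lies in this class. If $|D|\le |G|$, that state is $D$ itself.

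If $G$ has free loops and $D\sim G$ has $|D|\le|G|$, erase these loops and the corresponding components of $D$. By the first case no vertex of $D$ is lost, so the erased components were free loops too, and the remaining diagrams are related by third moves.

Third moves and decreasing moves do not create even vertices. To compare two diagrams without even vertices, we therefore reduce both and compare the two finite $\Omega_3$-classes.
\end{proof}

\begin{proof}[Proof of the Theorem]
The moves $\Omega_1,\Omega_2$ and their inverses delete or insert pairs of consecutive points, so all other points can keep their labels. Under $\Omega_3$ we leave the labels in their positions in the words. Both labels of each of the three vertices then change by $\gamma$, and no weight changes. The labels at the ends of an edge add up to $\gamma$. Hence the weights of the $k$ vertices of a polygon add up to $k\gamma+k\gamma=0$.

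Fix a state outside the place of the move. We sum over the states inside, discarding degenerate diagrams but not yet identifying diagrams related by $\Omega_3$.

{\em First move.} Keeping the vertex gives a monogon, and one smoothing gives an extra free loop. The other smoothing is the result of the move.

{\em Second move.} The two weights are equal. Keeping both vertices gives a bigon. Of the four states keeping one vertex, two have a monogon, and the other two coincide and cancel. Of the four states keeping no vertex, one has an extra free loop, two coincide and cancel, and the last is the result of the move.

{\em Third move.} We need two more kinds of six-legged tangles. In $O_i=O_{i+3}$ two vertices are joined by an edge. They carry the legs $\{i-1,i,i+1\}$ and $\{i+2,i+3,i+4\}$, and the legs $i,i+3$ are opposite to the inner edge. In $Y_i$ an arc joins the legs $i,i+1$, and the other four legs meet at a vertex, with $i+2$ opposite to $i+4$. We say that a smoothing of a vertex of a triangle {\em closes} it if it joins its two legs, and {\em opens} it otherwise. The states of $T'$ come from those of $T$ by adding $3$ to all numbers, and have the same coefficients.

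Let only the vertex $\{1,2\}$ of $T$ be smoothed. Closing it gives a bigon, and opening it gives $O_3$. So $T$ and $T'$ contribute equally. The same holds for the other two vertices.

Let only the vertex $\{1,2\}$ be kept. Closing both other vertices gives a monogon, and the remaining three states give $Y_3+Y_4+Y_5$. For $T'$ we get $Y_6+Y_1+Y_2$. So the difference is $Y_1+\dots+Y_6$, whichever vertex is kept.

Let no vertex be kept. Closing all three gives an extra free loop. Each of the three states with one opening pairs the legs as $12|34|56$. The three states with two openings give $12|36|45$ and its two rotations, and opening all three gives $23|45|61$. Modulo $2$ this is the sum of all five non-crossing pairings, which is the same for $T'$.

Thus, for vertices of weights $u,u',u''$, the two state sums differ by
\begin{equation}\label{defect}
uu'u''\,(T+T')+(u+u'+u'')(Y_1+\dots+Y_6).
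\end{equation}
In $\N$ we have $T=T'$, and we have seen that $u+u'+u''=0$.
\end{proof}

\section{Diagrams Without Triangles}

A triangle in a knot diagram always has an even vertex, so knots need a further argument. It will be an induction on the number of triangles, and this section supplies its base. The method here is that of Kauffman and Manturov \cite{KM1,KM2}, applied to Kuperberg's $B_2$ spider \cite{Ku} modulo $2$, and we claim no novelty for it. We give the proof because we need this exact statement for links. A {\em bead} is a component with exactly one point.

\begin{prop}\label{base}
A diagram with no polygons, beads or free loops is rigid.
\end{prop}

\begin{proof}
We simplify $\Z_2$-linear combinations of diagrams by two rules. A diagram that is degenerate or has a bead is replaced by $0$. A triangle $T$ is replaced by $Y_1+Y_3+Y_5$; this expression has all the symmetries of $T$. We claim that the final result does not depend on the order of steps. By induction on the number of vertices, it suffices to continue any two first steps to a common result.

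The vertex of a bead lies on no polygon. So the replacement of $T$ preserves beads, free loops, and polygons disjoint from $T$. It remains to consider a polygon $P\ne T$ that shares a vertex with $T$.

Suppose first that no side of $P$ joins two legs of $T$. If $P$ is a bigon, it uses the two legs at one vertex of $T$, and $Y_1,Y_3,Y_5$ all give degenerate diagrams. Otherwise $P$ is a triangle sharing with $T$ just one side or just one vertex. Use braid notation, with $\tau_i$ for a vertex on the strands $i,i+1$ and $e_i$ for the cap and cup on these strands. The rule reads
$$\tau_i\tau_j\tau_i\to\tau_i+e_i\tau_j+\tau_je_i\qquad(|i-j|=1).$$
Triangles with a common side form $\tau_1\tau_2\tau_1\tau_2$. After bigons are discarded, the two steps give $\tau_1\tau_2+\tau_2e_1\tau_2$ and $\tau_1\tau_2+\tau_1e_2\tau_1$, which are equal. Triangles with a common vertex form $\tau_1\tau_3\tau_2\tau_1\tau_3$. Starting from $\tau_1\tau_2\tau_1$ we get
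$$e_1\tau_3\tau_2\tau_3+\tau_3\tau_2\tau_3e_1\ \to\ e_1e_3\tau_2+e_1\tau_2e_3+e_3\tau_2e_1+\tau_2e_1e_3,$$
and the result is symmetric in the indices $1$ and $3$.

Now let a side of $P$ join two legs of $T$. If $P$ is a triangle, this condition is symmetric in $P$ and $T$, by the list just given. So it suffices to show that $Y_1+Y_3+Y_5$ simplifies to $0$. Up to symmetry the joined legs are $\{1,2\}$, $\{2,3\}$, $\{1,4\}$ or $\{1,3\}$. In the first case all three terms are degenerate. In the second and third, $Y_5$ gives a monogon and the other two terms coincide. In the last case $Y_5$ gives a bead, while each of $Y_1,Y_3$ becomes one vertex with the legs $2,4,5,6$, where $2$ and $4$ are not opposite. The polygon $P$ cannot use the side of $T$ opposite to the leg $1$, so it uses the leg $4$. If this leg is joined to another leg, both terms have a monogon or a bead. If not, $P$ is a triangle whose third vertex lies outside $T$ and is joined to the legs $2$ and $4$, and both terms have a bigon. This proves the claim.

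Now take the sum (\ref{sum}) with all weights equal to $1$, and simplify it by our rules. The computations in the proof of Theorem \ref{main} show that the result is an invariant, since (\ref{defect}) becomes $T+T'+Y_1+\dots+Y_6\to0$. A diagram $G$ as in the proposition occurs in its own invariant. All terms of the invariant of $D$, other than $D$ itself, have fewer than $|D|$ vertices. So $D\sim G$ and $|D|\le|G|$ imply $D=G$.
\end{proof}

\section{Almost All Free Knots}

Let $G$ be the chord diagram of a uniformly random one of the $(2n-1)!!$ perfect matchings $\mu$ of $\Z_{2n}$.

\begin{thm}\label{knots}
With probability tending to $1$ as $n\to\infty$, the monogons and bigons of $G$ are pairwise disjoint, and removing them gives a rigid diagram.
\end{thm}

\begin{crl}\label{count}
The number of free knots whose minimal diagrams have $n$ vertices is
$$\bigl(e^{-8/3}+o(1)\bigr)\frac{(2n-1)!!}{4n}.$$
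\end{crl}

We shall recover a triangle from its three openings. The tool is a form of Turaev's cobracket \cite{Tu}, which was applied to minimality of free knots in \cite{MaL,BHL}. Let $\nu_L(D)$ be the number of the $2|D|$ one-vertex smoothings of $D$ that are equivalent to $L$. Write $\bigcirc$ for a free loop.

\begin{lm}\label{delta}
If $D\sim D'$ and $L$ is equivalent to neither $D$ nor $D\sqcup\bigcirc$, then $\nu_L(D)\equiv\nu_L(D')\pmod 2$.
\end{lm}

\begin{proof}
A move commutes with smoothing a vertex not involved in it. The two smoothings at a monogon are equivalent to $D$ and $D\sqcup\bigcirc$, and are not counted. The four smoothings at a bigon form two equivalent pairs. Opening corresponding vertices of $T$ and $T'$ gives the same tangle. Closing them gives tangles that agree after a bigon is removed from each.
\end{proof}

\subsection{Typical chord diagrams}

An {\em $r$-modification} of $G$ is obtained by cutting out at most $r$ vertices and inserting a tangle with at most $r$ vertices in their place. The vertices that were not cut out, and their points, are {\em old}. An isomorphism of two modifications {\em fixes} a vertex of $G$ if the vertex is old in both and each of its half-edges goes to itself.

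\begin{lm}\label{random}
For every $r\ge1$ there is $R\ge18$ such that, with probability tending to $1$:
\begin{itemize}
\item[(S)] any $j\le R$ vertices of $G$ span at most $j$ edges;
\item[(A)] any isomorphism of two $r$-modifications of $G$ fixes all but at most $R$ vertices of $G$.
\end{itemize}
The probability that $G$ has a non-trivial rotation or reflection symmetry is $o(1/n)$. The numbers of monogons, bigons and triangles converge to independent Poisson variables with means $1$, $1$ and $4/3$.
\end{lm}

\begin{proof}
Fix $t$, and let $f$ be an injection of a set $X\subset\Z_{2n}$ into $\Z_{2n}$ that moves at least $8t$ points. For large $n$,
\begin{equation}\label{prob}
\Pr\bigl(\mu(X)=X\text{ and }\mu f=f\mu\text{ on }X\bigr)\le(2/n)^t .
\end{equation}
Indeed, reveal chords in $t$ rounds. In each round choose a moved point $p$ such that neither $p$ nor $f(p)$ lies on a revealed chord; earlier rounds exclude at most $8(t-1)$ choices. Reveal the chord at $p$, and then the chord at $f(p)$. Either they must coincide, or the second must end at the already determined point $f(\mu(p))$. This has conditional probability at most $2/n$. Taking $t=3$ in (\ref{prob}) gives the statement on symmetries.

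Let $\varphi:A\to B$ be an isomorphism of $r$-modifications. Let $X$ be the set of old points of $A$ with old images. It misses at most $4r$ points of $\Z_{2n}$, it is $\mu$-invariant, and $\varphi$ commutes with $\mu$ on it. At most $2r$ edges of $B$ between old points are not edges of $G$. Hence $X$ splits into at most $6r$ arcs, on each of which $\varphi$ has the form $p\mapsto c\pm p$. There are at most $(4n)^{18r}$ partial maps of this kind. By (\ref{prob}) with $t=18r+1$, with probability tending to $1$ every such $\varphi$ moves fewer than $8t$ points of $X$. A vertex is fixed if its two points and their neighbours are unmoved points of $X$. This gives (A) with $R=3(8t+4r)$.

If $j$ chords span more than $j$ edges, their ends form at most $j-1$ arcs. There are $O(n^{j-1})$ such systems of chords, each present with probability $O(n^{-j})$. This gives (S).

A polygon with $k$ sides is specified by $k$ disjoint pairs of consecutive points and one of $2^{k-1}(k-1)!$ ways to join them in a cycle by chords. The expected number of such polygons therefore tends to $2^{k-1}/k$. The same count for tuples of disjoint polygons gives the products of these limits. Overlapping tuples contribute $O(1/n)$, by the count used for (S). So the joint factorial moments tend to the Poisson ones.
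\end{proof}

Fix $K$ and put $r=3K+1$. Call $G$ {\em typical} if it has at most $K$ polygons and satisfies (S) and (A). By (S), its polygons are pairwise disjoint and non-adjacent, and no edge joins two legs of a polygon. Remove the monogons and bigons of a typical $G$, and call the places of its triangles {\em sites}. A {\em filling} is obtained by putting at each site a connected six-legged tangle with at most three vertices. It is {\em standard} if each of these tangles is one of $T,T',O_1,O_2,O_3$. All fillings are connected graphs.

A standard filling has no beads, and no polygons except the triangles at its sites. Indeed, any other bead or polygon would be a cycle of length at most three passing through the place of a polygon of $G$ and leaving it. This would give a connected subgraph of $G$ with at most $18$ vertices and two independent cycles, contrary to (S). Consequently, the $\Omega_3$-class of a standard filling is obtained by exchanging $T$ and $T'$ at its sites.

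\begin{lm}\label{local}
Let $A$ and $B$ be fillings of a typical $G$, each possibly smoothed at one vertex. An isomorphism $A\to B$ takes the tangle at each site to the tangle at the same site, and preserves the numbers of the legs.
\end{lm}

Here we disregard pieces of a tangle that are not connected to any leg. They will not occur in the applications.

\begin{proof}
Regard $A$ and $B$ as modifications in which only the polygons and the smoothed vertex are cut out. Consider the subgraph of $G$ spanned by the non-fixed vertices, and let $C$ be its connected part containing the given triangle. By (A) and (S), $C$ is this triangle with trees attached. All edges leaving $C$ end at fixed half-edges.

Let $v$ be a leaf of $C$. Three of its edges end at fixed half-edges. If $v$ were smoothed in neither diagram, it would itself be fixed. So it is smoothed in one of them, where two of these fixed half-edges become joined by an edge. They are then joined in the other diagram as well, so $v$ is smoothed in both, in the same way.

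Hence $C$ has at most one leaf, and is the triangle with at most one path attached. If this path had a vertex just before $v$, outside the triangle, three edges of that vertex would end at the same fixed half-edges in $A$ and in $B$, and it would be fixed. So the path is empty or consists of $v$ alone. In both cases each leg of the site ends at the same fixed half-edge in $A$ and in $B$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{knots}]
By Lemma \ref{random}, the limiting probability that $G$ is typical tends to $1$ as $K\to\infty$. So it suffices to show that every standard filling $L$ of a typical $G$ is rigid. We use induction on the number of triangles of $L$. If there are none, Proposition \ref{base} applies.

Let $L$ have a triangle at a site $\sigma$, and let $L_i$ ($i=1,2,3$) be obtained by opening it to $O_i$. By induction the $L_i$ are rigid. By Lemma \ref{local} they lie in different $\Omega_3$-classes, so they are pairwise inequivalent.

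{\em Step 1: $\nu_{L_i}(L)=1$.} A one-vertex smoothing of $L$ that is equivalent to $L_i$ lies in the $\Omega_3$-class of $L_i$. So it has no bigon, and it has fewer triangles than $L$. It must therefore open a triangle, and by Lemma \ref{local} it opens the triangle at $\sigma$ to $O_i$. Exactly one smoothing does this.

{\em Step 2: $L$ is minimal.} At least one of the three $L_i$ is equivalent to neither $L$ nor $L\sqcup\bigcirc$. By Lemma \ref{delta}, every $H\sim L$ has a one-vertex smoothing equivalent to this $L_i$. Hence $|H|\ge|L_i|+1=|L|$. It follows that no $L_i$ is equivalent to $L$ or to $L\sqcup\bigcirc$. Otherwise $L_i$, with one component erased in the second case, would be a smaller diagram equivalent to $L$.

{\em Step 3: every $H\sim L$ with $|H|=|L|$ is a filling.} Lemma \ref{delta} now applies to all three $L_i$. So for each $i$, a smoothing of $H$ at some vertex $d_i$ is isomorphic to a standard filling $M_i$ in the $\Omega_3$-class of $L_i$. A vertex has only two smoothings, so $d_i\ne d_j$ for some $i,j$. Performing both smoothings gives an isomorphism $A\to B$, where $A$ is $M_i$ smoothed at $d_j$, and $B$ is $M_j$ smoothed at $d_i$. By Lemma \ref{local}, $A$ and $B$ have the same tangle at $\sigma$. Since $O_i$ and $O_j$ are different tangles with equally many vertices, both extra smoothings take place at $\sigma$.

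The two arcs left by smoothing $d_i$ thus lie on edges of $B$ that meet $\sigma$. By Lemma \ref{local} they lie on edges of $A$ that meet $\sigma$. In $M_i$ they therefore lie on the legs or the inner edge of $O_i$. Restoring $d_i$, we see that $H$ is obtained from $M_i$ by putting at $\sigma$ a connected tangle $Z$ with three vertices.

{\em Step 4: $Z$ is $T$ or $T'$.} Since $H$ is a filling, Lemma \ref{local} applies to its smoothings at $d_1,d_2,d_3$. It shows that $O_1,O_2,O_3$ are all one-vertex smoothings of $Z$. Suppose a vertex of $Z$ carries three legs. Smoothing it disconnects $Z$, and smoothing another vertex leaves these three legs together, so at most one $O_i$ could arise. Hence every vertex carries two legs, and the inner edges form a cycle of length three.

A connected smoothing of $Z$ separates the two legs of the smoothed vertex and keeps the other two pairs together. So $O_1,O_2,O_3$ separate these pairs three times in total. Two legs at cyclic distance $d$ are separated in exactly $d$ of the tangles $O_1,O_2,O_3$. All three pairs thus have distance $1$, and they are the pairs of $T$ or those of $T'$. The opposite half-edges at a vertex of $Z$ can be read off from an $O_i$ in which this vertex survives. So $Z=T$ or $Z=T'$, and $H$ lies in the $\Omega_3$-class of $L$.
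\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
The required number is $\sum 1/w(\mu)$. The sum is over the matchings of $\Z_{2n}$ that give minimal diagrams, and $w(\mu)$ is the number of such matchings giving the same free knot as $\mu$.

Let $G$ be typical, with $k$ triangles and no other polygons, and let $n>R$. We have shown that $G$ is rigid. By Lemma \ref{local} its $\Omega_3$-class consists of $2^k$ different diagrams, and by (A) none of them has a non-trivial symmetry. So $w(\mu)=2^k\cdot4n$. Any other matching without symmetries has $w(\mu)\ge4n$, and matchings with symmetries contribute $o((2n-1)!!/n)$. Divide the sum by $(2n-1)!!/(4n)$, and let first $n$ and then $K$ tend to infinity. By Lemma \ref{random} the limit is
$$e^{-1}e^{-1}e^{-4/3}\sum_{k\ge0}\frac{(4/3)^k}{2^k\,k!}=e^{-8/3}.$$
\end{proof}

\section{Further Applications}

Forgetting the crossing information takes equivalent virtual or flat diagrams to equivalent free diagrams. So a virtual or flat diagram lying over any of the rigid diagrams above has the least possible number of non-virtual crossings.

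Corollary \ref{links} also gives a criterion for knots that places no bound on the number of triangles. Let $L$ be a reduced two-component diagram without even vertices or free loops. Suppose that an odd number of the one-vertex smoothings of a knot diagram $G$ lie in the $\Omega_3$-class of $L$. Then $G$ is minimal. Indeed, $L$ is rigid, so $\nu_L(G)$ is odd. Also $L\not\sim G\sqcup\bigcirc$, since otherwise replacing one component of $L$ by a free loop would give a smaller equivalent diagram. By Lemma \ref{delta}, every diagram equivalent to $G$ has at least $|L|+1=|G|$ vertices.

Whether every reduced knot diagram is rigid remains open. Example \ref{exch} depends on two parallel closed components, so it does not apply to knots. The proof of Theorem \ref{knots} uses that the triangles are far apart and that the diagram is asymmetric. For a symmetric diagram the smoothings counted in Lemma \ref{delta} may cancel in pairs.

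\end{document}
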